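\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,bm}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\one}{\mathbf 1}
\newcommand{\ehr}{\operatorname{ehr}}
\newcommand{\TL}{\mathrm{TL}}

\begin{document}

\title[Ehrhart quasi-polynomials and support functions]
{Ehrhart quasi-polynomials of translated polytopes and support functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Higashitani, Murai and Yoshinaga proved that the Ehrhart quasi-polynomials of the rational translates of a rational polytope determine it up to an integer translation, and they found the polytopes for which all these quasi-polynomials are symmetric.
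We give short, self-contained proofs of both theorems.
Cutting a compact convex set along the unit cubes, we show that its support function is, up to an integral linear form, a linear expression in the function that counts lattice points in its translates.
The uniqueness theorem and its extension to convex bodies by Freyer and Hofst\"atter are immediate from this, and the symmetry theorem follows by Lagrange interpolation.
\end{abstract}

\maketitle

\section{Introduction}

Let $P\subset\R^d$ be a rational polytope, where $d\geq1$.
By Ehrhart's theorem, $\ehr_P(t)=\#(tP\cap\Z^d)$ is a {\bf quasi-polynomial}: there are an integer $q>0$ and polynomials $f_k$ $(k\in\Z)$ such that $\ehr_P(t)=f_k(t)$ for all positive integers $t\equiv k\pmod q$.
The polynomial $f_k$ does not depend on the choice of $q$ and is called the $k$th {\bf constituent}.
Translating $P$ by a rational vector usually changes $\ehr_P$.
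Higashitani, Murai and Yoshinaga \cite{HMY} studied the whole family $\ehr_{P+\bm v}$ $(\bm v\in\Q^d)$ and obtained three results.
The first describes the family by means of a toric arrangement; it is a short observation, which we recall with proof in Proposition \ref{prop:cells}.
The other two recover geometric information on $P$ from the family, and our aim is to prove them in a simpler way.

The idea can be seen on the segment $K=[\frac13,\frac52]$.
Write $\one_X$ for the indicator function of a set $X$.
Cut $K$ at the integers and stack the pieces on $[0,1)$.
The height of the stack at $x\in[0,1)$ is $\#((K-x)\cap\Z)$, and this function equals
\[
\one_{[1/3,1]}+\one_{[0,1]}+\one_{[0,1/2]}-2\cdot\one_{\{1\}}.
\]
Replacing each closed interval by its left endpoint gives $\frac13+0+0-2=-\frac53$, and replacing it by its right endpoint gives $1+1+\frac12-2=\frac12$.
These are the endpoints of $K-2$.
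We will see that the same computation works in every dimension, with support functions in place of endpoints.

\subsection{First result}
All convex sets below are non-empty unless stated otherwise, and they need not be full-dimensional.
For a compact convex set $K\subset\R^d$ and $\bm v\in\R^d$, the {\bf translated lattice point enumerator} is
\[
\TL_{K,\bm v}(t)=\#\big((tK+\bm v)\cap\Z^d\big)\qquad(t\in\Z_{\geq0}).
\]

\begin{theorem}\label{thm:unique}
Let $K,L\subset\R^d$ be compact convex sets satisfying one of the following conditions.
\begin{itemize}
\item[(1)] $K$ and $L$ are rational polytopes and $\ehr_{K+\bm v}(1)=\ehr_{L+\bm v}(1)$ for all $\bm v\in\Q^d$.
\item[(2)] $\TL_{K,\bm v}(1)=\TL_{L,\bm v}(1)$ for all $\bm v\in\R^d$.
\end{itemize}
Then $K=L+\bm n$ for some $\bm n\in\Z^d$.
\end{theorem}

Case (1) contains \cite[Theorem 1.3]{HMY}, where equality is assumed for every dilation factor.
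That theorem is also credited in \cite{HMY} to the thesis of Alhajjar \cite{Alh}, which we know only through \cite{HMY,FH}.
The proof in \cite{HMY} extracts the facet normals and facet volumes from the jumps of $\TL_{P,\bm v}$ and applies Minkowski's uniqueness theorem.
An induction over coordinate projections then shows that the translation vector is integral.
Case (2) is due to Freyer and Hofst\"atter \cite[Theorem A]{FH}, who also analyze jumps and projections, settle the planar case, and then use induction on the dimension.
For real dilation factors there is a related theorem of Royer \cite{Royer}, which has a short Fourier-analytic proof by Rocha-Neves \cite{RN}.
That proof works up to null sets, and equality for almost all $\bm v$ is not sufficient in Theorem \ref{thm:unique} (see \cite[\S1]{FH}).

Our proof uses no jumps, facets or projections of the counting function, and it does not use Minkowski's theorem.
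Instead we recover the support function of $K$, up to an integral linear form, by one explicit formula (Proposition \ref{prop:formula}).

\subsection{Second result}
A quasi-polynomial is {\bf symmetric} if its $k$th and $(-k)$th constituents agree for every $k\in\Z$.
A polytope is {\bf integral} if its vertices lie in $\Z^d$, and $P$ is {\bf centrally symmetric} with center $\bm c$ if $P-\bm c=-(P-\bm c)$.

\begin{theorem}\label{thm:sym}
For a rational polytope $P\subset\R^d$, the following are equivalent.
\begin{itemize}
\item[(1)] For every $\bm v\in\Q^d$, the quasi-polynomial $\ehr_{P+\bm v}$ is symmetric.
\item[(2)] For every $\bm v\in\Q^d$, the $1$st and $(-1)$st constituents of $\ehr_{P+\bm v}$ agree.
\item[(3)] $P$ is centrally symmetric with a center $\bm c$ such that $2(P-\bm c)$ is integral.
\end{itemize}
\end{theorem}

The equivalence of (1) and (3) is \cite[Theorem 1.5]{HMY}.
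For integral $P$ it had been proved by de Vries and Yoshinaga \cite[Theorem 4.2]{DY}, using Minkowski's theorem.
The argument in \cite{HMY} takes central symmetry from \cite{DY} and obtains integrality by projections, a change of lattice basis and another induction.
We read off both properties from Proposition \ref{prop:formula}, so the theorem of de Vries and Yoshinaga is reproved along the way.

The tools we use are classical.
The linearity of the support function on indicator functions (Lemma \ref{lem:linear}) can be found in \cite[\S\S I.7--I.8]{Bar} and \cite{PK}, and its proof is Hadwiger's slicing argument for the Euler characteristic \cite{Had}.
Stacking the pieces of a set on a fundamental cube goes back to Blichfeldt \cite{Bli}.
Sets and indicator functions modulo lattice translations are studied by Lev and Liu \cite{LL}, up to null sets, and by Morelli \cite{Mor}, in connection with toric varieties.
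Our contribution is to apply the support function to the stack, keeping track of the boundary of the cube, and to deduce the two theorems from the result.

\subsection*{Organization of the paper}
Section 2 gives proofs of the known facts on $\TL_{P,\bm v}$ that we need.
Section 3 contains the formula and the proof of Theorem \ref{thm:unique}; from Section 2 it uses only Corollary \ref{cor:rational}, and only in case (1).
Theorem \ref{thm:sym} is proved in Section 4.

\section{Translated lattice point enumerators}

In this section we recall how $\TL_{P,\bm v}(t)$ depends on $\bm v$ and on $t$ when $P$ is a rational polytope.
The standard inner product is denoted by $(\bm x,\bm y)$.

\subsection{Dependence on the translation vector}
Write $P=\{\bm x\mid(\bm a_i,\bm x)\geq b_i \text{ for }1\leq i\leq m\}$ with $\bm a_i\in\Z^d\setminus\{\bm 0\}$ and $b_i\in\Z$.
The hyperplanes $(\bm a_i,\bm x)=k$ $(k\in\Z)$ divide $\R^d$ into relatively open {\bf cells}.
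A cell is specified by requiring, for each $i$, either $(\bm a_i,\bm x)=k_i$ or $k_i-1<(\bm a_i,\bm x)<k_i$, where $k_i\in\Z$.
The next statement is \cite[Theorem 1.1]{HMY}.
The rounding argument is the one used there, following Bruns \cite{Bruns}.

\begin{proposition}\label{prop:cells}
If $\bm v$ and $\bm w$ lie in the same cell modulo $\Z^d$, then $\TL_{P,\bm v}=\TL_{P,\bm w}$.
\end{proposition}

\begin{proof}
A point $\bm n\in\Z^d$ lies in $tP+\bm v$ if and only if $(\bm a_i,\bm n)-tb_i\geq\lceil(\bm a_i,\bm v)\rceil$ for all $i$.
The right-hand sides are constant on each cell, and adding an integer vector to $\bm v$ does not change $\TL_{P,\bm v}$.
\end{proof}

\begin{corollary}\label{cor:rational}
Let $P_1,\dots,P_r$ be rational polytopes and $c_1,\dots,c_r\in\R$.
If $\sum_jc_j\TL_{P_j,\bm v}(1)=0$ for all $\bm v\in\Q^d$, then the same holds for all $\bm v\in\R^d$.
\end{corollary}

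\begin{proof}
The sum is constant on each cell cut out by the hyperplanes of all the $P_j$ together.
Such a cell is a non-empty open subset of an affine subspace defined over $\Q$, so it contains a rational point.
\end{proof}

\subsection{Dependence on the dilation factor}
The following lemma is due to McMullen \cite[\S4]{McM} and is needed only for Theorem \ref{thm:sym}.
We include a proof, which is Sam's inclusion--exclusion proof of Ehrhart's theorem \cite{Sam}.

\begin{lemma}\label{lem:poly}
Let $q>0$ be an integer such that $qP$ is integral.
For $k\in\Z$ and $\bm v\in\R^d$, there is a polynomial $f_{k,\bm v}$ of degree at most $d$ such that $\TL_{P,\bm v}(t)=f_{k,\bm v}(t)$ for all positive $t\equiv k\pmod q$.
\end{lemma}

\begin{proof}
Triangulating $P$ without new vertices and using inclusion--exclusion, we may assume that $P$ is a simplex with vertices $\bm p_0,\dots,\bm p_e$, where $e\leq d$.
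Let $t>(e+1)q$.
Each point of $tP$ is uniquely $\sum_i\alpha_i\bm p_i$ with $\alpha_i\geq0$ and $\sum_i\alpha_i=t$, and at least one $\alpha_i$ is $\geq q$.
For $S\subset\{0,\dots,e\}$, the points with $\alpha_i\geq q$ for all $i\in S$ form the set $(t-q|S|)P+\sum_{i\in S}q\bm p_i$, an integer translate of $(t-q|S|)P$.
Hence
\[
\textstyle\sum_S(-1)^{|S|}\,\TL_{P,\bm v}(t-q|S|)=0.
\]
Thus the $(e+1)$st difference of $\TL_{P,\bm v}$ with step $q$ vanishes on $\Z_{>0}$, which is the claim.
\end{proof}

Let $\bm v\in\Q^d$, and let $N$ be a positive multiple of $q$ with $N\bm v\in\Z^d$.
If $t\equiv k\pmod N$, then $t(P+\bm v)$ is an integer translate of $tP+k\bm v$.
Therefore, as observed in \cite[Corollary 3.4]{DY} and \cite[Lemma 2.4]{HMY},
\begin{equation}\label{eq:const}
\text{the $k$th constituent of $\ehr_{P+\bm v}$ is $f_{k,k\bm v}$.}
\end{equation}

\section{Translated lattice point enumerators determine support functions}

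In this section we prove Theorem \ref{thm:unique}.
The {\bf support function} of a compact convex set $K\subset\R^d$ is $h_K(\bm u)=\max_{\bm x\in K}(\bm u,\bm x)$.
It determines $K$, and $h_{K+\bm x}(\bm u)=h_K(\bm u)+(\bm u,\bm x)$.

\begin{lemma}\label{lem:linear}
Let $K_1,\dots,K_r\subset\R^d$ be compact convex sets and $c_1,\dots,c_r\in\R$ with $\sum_jc_j\one_{K_j}=0$.
Then $\sum_jc_j=0$, and
\begin{equation}\label{eq:level}
\sum_{j:\ h_{K_j}(\bm u)=s}c_j=0\qquad\text{for all }\bm u\in\R^d\text{ and }s\in\R.
\end{equation}
\end{lemma}

\begin{proof}
We use induction on $d$, starting from the trivial case $d=0$.
Let $\bm u\neq\bm 0$, and let $I_j$ be the closed interval $\{(\bm u,\bm x)\mid\bm x\in K_j\}$.
Restricting the relation to the hyperplane $(\bm u,\bm x)=s$ and applying the induction hypothesis, we get $\sum_{j:\,s\in I_j}c_j=0$ for every $s$.
Subtracting the same equation at $s+\varepsilon$, for small $\varepsilon>0$, leaves exactly the terms with $\max I_j=s$.
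This is \eqref{eq:level}.
Summing over $s$ gives $\sum_jc_j=0$, which also settles \eqref{eq:level} for $\bm u=\bm 0$.
\end{proof}

Let $V$ be the real vector space spanned by the indicator functions of compact convex sets in $\R^d$.
By \eqref{eq:level}, for every $\bm u\in\R^d$ and every function $\varphi:\R\to\R$ there is a well-defined linear map
\[
H_{\bm u,\varphi}:V\to\R,\qquad \one_K\mapsto\varphi\big(h_K(\bm u)\big).
\]
When $\varphi$ is the identity, we write $H_{\bm u}$ for this map.
Let $C=[0,1)^d$, and define the {\bf stack} of $K$ by
\[
\mu_K=\sum_{\bm n\in\Z^d}\one_{(K-\bm n)\cap C}.
\]
Thus $\mu_K(\bm x)=\TL_{K,-\bm x}(1)$ for $\bm x\in C$, and $\mu_K$ vanishes outside $C$.
Part (2) of the next proposition will be used only in Section 4.

\begin{proposition}\label{prop:formula}
For every compact convex set $K\subset\R^d$, we have $\mu_K\in V$ and the following.
\begin{itemize}
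\item[(1)] There is $\bm n_K\in\Z^d$ such that $h_K(\bm u)=H_{\bm u}(\mu_K)+(\bm u,\bm n_K)$ for all $\bm u\in\R^d$.
\item[(2)] If $\bm u\in\Z^d$ and $\varphi$ has period $1$, then $\varphi(h_K(\bm u))=H_{\bm u,\varphi}(\mu_K)$.
\end{itemize}
\end{proposition}

\begin{proof}
For $S\subset\{1,\dots,d\}$, let $C_S$ be the face of $[0,1]^d$ on which $x_i=1$ for all $i\in S$.
Then $\one_C=\sum_S(-1)^{|S|}\one_{C_S}$.
List the finitely many pairs $(\bm n_j,S_j)$, with $\bm n_j\in\Z^d$, for which the compact convex set $K_j=(K-\bm n_j)\cap C_{S_j}$ is non-empty, and put $\varepsilon_j=(-1)^{|S_j|}$.
By the definition of $\mu_K$, and because the cubes $C+\bm n$ partition $\R^d$,
\[
\mu_K=\sum_j\varepsilon_j\one_{K_j}
\qquad\text{and}\qquad
\one_K=\sum_j\varepsilon_j\one_{K_j+\bm n_j}.
\]
Applying $H_{\bm u,\varphi}$ to these two equations gives
\[
H_{\bm u,\varphi}(\mu_K)=\sum_j\varepsilon_j\,\varphi\big(h_{K_j}(\bm u)\big)
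\qquad\text{and}\qquad
\varphi\big(h_K(\bm u)\big)=\sum_j\varepsilon_j\,\varphi\big(h_{K_j}(\bm u)+(\bm u,\bm n_j)\big).
\]
Both assertions follow, with $\bm n_K=\sum_j\varepsilon_j\bm n_j$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:unique}]
Condition (1) implies (2) by Corollary \ref{cor:rational}, and (2) says that $\mu_K=\mu_L$.
By Proposition \ref{prop:formula}(1), $h_K(\bm u)-h_L(\bm u)=(\bm u,\bm n_K-\bm n_L)$ for all $\bm u$.
Hence $K=L+(\bm n_K-\bm n_L)$.
\end{proof}

\begin{example}
The running example of \cite{HMY} is the trapezoid $T$ with vertices $(0,0)$, $(1,0)$, $(2,1)$, $(0,1)$.
Its stack is
\[
\mu_T=\one_C+\one_D+2\cdot\one_I+\one_{\{\bm 0\}},
\]
where $D=\{(x,y)\mid0\leq x\leq y<1\}$ and $I=[0,1)\times\{0\}$.
With $a^+=\max\{a,0\}$, the map $H_{\bm u}$ sends $\one_C$ and $\one_{\{\bm 0\}}$ to $0$, $\one_D$ to $(-u_2-u_1^+)^+$, and $\one_I$ to $(-u_1)^+$.
So $H_{\bm u}(\mu_T)=(-u_2-u_1^+)^++2(-u_1)^+$, which is the support function of $T-(2,1)$.
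\end{example}

\begin{remark}
Rationality of the polytopes cannot be dropped from Theorem \ref{thm:unique}(1).
For every irrational $\alpha$, each rational translate of the cube $[\alpha,\alpha+1]^d$ contains exactly one lattice point.
\end{remark}

\section{Central symmetry}

In this section we prove Theorem \ref{thm:sym}.
The point is that an equality of two constituents gives a linear relation among the stacks of finitely many dilates of $P$ and $-P$, to which Proposition \ref{prop:formula} applies.

\begin{proof}[Proof of Theorem \ref{thm:sym}]
((3) $\Rightarrow$ (1))
The center $\bm c$ is the average of the vertices of $P$, so it is rational and we may assume $\bm c=\bm 0$.
Then $P=-P$, whence $\TL_{P,-\bm w}=\TL_{P,\bm w}$ for all $\bm w$, and we can take $q=2$ in Lemma \ref{lem:poly}.
As $-k\equiv k\pmod2$, we get $f_{-k,-k\bm v}=f_{k,k\bm v}$, and (1) follows from \eqref{eq:const}.

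((1) $\Rightarrow$ (2)) This is trivial.

((2) $\Rightarrow$ (3))
Fix an integer $q>0$ such that $qP$ is integral.
Put $s=2q-1$ and $t_j=1+jq$ for $0\leq j\leq d$.
By Lagrange interpolation there are $\lambda_0,\dots,\lambda_d\in\R$ such that $f(s)=\sum_j\lambda_jf(t_j)$ for every polynomial $f$ of degree at most $d$.
In particular,
\begin{equation}\label{eq:moments}
\textstyle\sum_j\lambda_j=1\qquad\text{and}\qquad\sum_j\lambda_jt_j=s.
\end{equation}
Let $\bm v\in\Q^d$.
By (2) and \eqref{eq:const} we have $f_{-1,-\bm v}=f_{1,\bm v}$.
Since $s\equiv-1$ and $t_j\equiv1\pmod q$,
\[
\TL_{-sP,\bm v}(1)=\TL_{P,-\bm v}(s)=f_{-1,-\bm v}(s)=f_{1,\bm v}(s)=\sum_j\lambda_j\TL_{t_jP,\bm v}(1).
\]
By Corollary \ref{cor:rational}, the two ends agree for all $\bm v\in\R^d$.
That is,
\begin{equation}\label{eq:relation}
\mu_{-sP}=\sum_j\lambda_j\,\mu_{t_jP}.
\end{equation}

First apply $H_{\bm u}$ to \eqref{eq:relation}.
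By Proposition \ref{prop:formula}(1) and \eqref{eq:moments}, the function
\[
\textstyle h_{-sP}-\sum_j\lambda_jh_{t_jP}=s\,(h_{-P}-h_P)
\]
is linear.
Hence $-P$ is a translate of $P$, so $P$ is centrally symmetric.
Let $\bm c$ be its center and put $R=2(P-\bm c)$.
Then $h_R(\bm u)=h_P(\bm u)+h_P(-\bm u)$.

Next let $\bm u\in\Z^d$.
The numbers $qh_P(\pm\bm u)$ are integers, so
\[
h_{t_jP}(\bm u)\equiv h_P(\bm u)\qquad\text{and}\qquad h_{-sP}(\bm u)=s\,h_P(-\bm u)\equiv-h_P(-\bm u)\pmod\Z.
\]
Apply $H_{\bm u,\varphi}$ to \eqref{eq:relation}, where $\varphi$ is the indicator function of $h_P(\bm u)+\Z$.
Proposition \ref{prop:formula}(2) and \eqref{eq:moments} give $\varphi(-h_P(-\bm u))=\sum_j\lambda_j=1$, which means that $h_R(\bm u)\in\Z$.

Finally, let $\bm p$ be a vertex of $R$.
Its normal cone $\{\bm u\mid h_R(\bm u)=(\bm u,\bm p)\}$ has non-empty interior, so it contains $\bm u,\bm u+\bm e_1,\dots,\bm u+\bm e_d$ for some $\bm u\in\Z^d$, where $\bm e_1,\dots,\bm e_d$ is the standard basis.
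The $i$th coordinate of $\bm p$ is then $h_R(\bm u+\bm e_i)-h_R(\bm u)\in\Z$.
Thus $R$ is integral.
\end{proof}

\end{document}
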